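\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\bL}{\underline L}
\newcommand{\tF}{\widetilde F}
\newcommand{\hD}{\widehat D}
\newcommand{\mc}{\mathcal}
\newcommand{\ind}{\mathbf 1}
\newcommand{\p}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\Sp}{\mathbb S^2}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp asymptotics for large solutions of the Maxwell-Klein-Gordon system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Candy, Kauffman and Lindblad found the asymptotics of small solutions of the massless Maxwell-Klein-Gordon system in the Lorenz gauge. We prove these asymptotics for data of any size and charge, with the optimal rates. The data may decay at any power rate faster than the scale invariant one, at which the result fails. The main step is a peeling estimate for large solutions with the rates of the linear theory. We also find the leading term of the scalar field at timelike infinity. If its data decay faster than $r^{-2}$, it has a $t^{-2}$ tail whose coefficient is an explicit integral of the radiation fields.
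\end{abstract}
\maketitle

\section{Introduction}

We consider a complex field $\phi$ and a real one-form $A$ on Minkowski space, with metric $m=\mathrm{diag}(-1,1,1,1)$, solving
\begin{equation}\label{MKG}
\Box_A\phi:=D^\alpha D_\alpha\phi=0,\qquad \p^\beta F_{\alpha\beta}=J_\alpha .
\end{equation}
Here $D=\p+iA$, $F=dA$ and $J_\alpha=\Im(\phi\overline{D_\alpha\phi})$. We impose the Lorenz condition $\p^\alpha A_\alpha=0$, so that $\Box A=-J$. Smooth data satisfying the constraints have global smooth solutions \cite{EM}, and we study these for $t\ge0$. The charge $\mathbf q=\int J_0\,dx$ is conserved, and we put $\kappa=\mathbf q/4\pi$. Fix a smooth cutoff $\chi$ which vanishes on $(-\infty,\frac12]$ and equals $1$ on $[1,\infty)$. We remove the Coulomb field by setting
\[
A^1=A-\kappa\chi(r-t)r^{-1}dt,\qquad F^c=\kappa\chi(r-t)r^{-2}dt\wedge dr,\qquad \tF=F-F^c .
\]

Write $x=r\omega$, $u=t-r$, $v=t+r$, $u_\pm=\max(\pm u,0)$, $\jb s=1+|s|$ and $\ell=1+\ln(\jv/\ju)$. The null frame consists of $L=\p_t+\p_r$, $\bL=\p_t-\p_r$ and an orthonormal frame $e_1,e_2$ tangent to the spheres. For a one-form $\xi$, the quantities $|\xi|_+,|\xi|_0,|\xi|_-$ are the sizes of $\xi_L$, $(\xi_{e_B})_B$ and $\xi_{\bL}$. For a two-form $G$ they are the sizes of
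\[
\big(G(L,e_B)\big)_B,\qquad \big(G(\bL,L),G(e_1,e_2)\big),\qquad \big(G(\bL,e_B)\big)_B .
\]
For a scalar $f$ let $\hD f=\jv^{-1}D(\jv f)$, $|f|_\pm=|\hD f|_\pm$ and $|f|_0=|\hD f|_0+|f|/\jv$. The letter $Z$ denotes any of $\p_\mu$, $\Omega_{\mu\nu}=x_\mu\p_\nu-x_\nu\p_\mu$ and $S=x^\mu\p_\mu$. We write $\phi_I=D_Z^I\phi$, and $G_I=\mc L_Z^IG$ for two-forms.

\subsection{Results}
Lindblad-Sterbenz \cite{LS} proved decay for small data with charge. Building on this, Candy-Kauffman-Lindblad \cite{CKL} obtained the asymptotics in the Lorenz gauge, which He \cite{He} refined. For large data, Yang \cite{Y} proved decay of the energy flux. Yang-Yu \cite{YY} proved peeling when the energy is finite with a weight $r^{6+\epsilon}$. Wei-Yang-Yu \cite{WYY} lowered the weight to $r^{1+\epsilon}$, but with weaker conclusions. Their bound for $|F|_-$ and $|\phi|_-$ decays along the light cone only like $v^{-a}$ with $a<\frac12$, and they leave the sharp rates for future work. Large solutions with prescribed radiation fields are constructed in \cite{DMWY}.

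Our assumption is that, for some $0<\delta<1$, some integer $N\ge4$ and some $M<\infty$,
\begin{equation}\label{data}
|\kappa|+\sum_{|\alpha|\le N}\jb r^{1+\delta+|\alpha|}\big(|\p^\alpha\phi|+|\p^\alpha A^1|\big)\le M\qquad\text{at }t=0 .
\end{equation}
No smallness is required. Implicit constants depend only on $\delta$, $N$ and an upper bound for $M$. The hypothesis of \cite{CKL} is that
\begin{equation}\label{sob}
\|(A_j,\phi)(0)\|_{H^{k+1,s_0-1}}+\|(\p_tA_j,D_t\phi)(0)\|_{H^{k,s_0}},\qquad
\|T\|_{H^{k,s}}^2=\sum_{|I|\le k}\int(1+r^2)^{s+|I|}|\nabla^IT|^2dx,
\end{equation}
is small, with $k\ge7$ and $\frac12<s_0<\frac32$. Finiteness of \eqref{sob} with $k\ge5$ already implies \eqref{data} with $N=4$ and $\delta=s_0-\frac12$; see Lemma \ref{lem:sob}.

\subsubsection{Asymptotics at null infinity}
\begin{Theorem}\label{thm:null}
Assume \eqref{data}. There are continuous functions $\Psi(u,\omega)$ and $\mc A_\mu(u,\omega)$, with $\mc A_L=\kappa$, such that for $r\ge(1+t)/8$
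\begin{align}
\big|re^{i\kappa\ln r}\phi-\Psi\big|&\les\jv^{-\delta},\label{nullphi}\\
\Big|rA_\mu-\frac12\int_{-\infty}^u\mc J_\mu(u',\omega)\ln\frac{v-u'}{u-u'}\,du'-\mc A_\mu\Big|&\les\mc E:=\jv^{-\delta}+\frac{u_+}{\jv}\,\ell .\label{nullA}
\end{align}
Here $\mc J_\mu=j\,\p_\mu u$ and $j=\Im(\Psi\overline{\p_u\Psi})$.
\end{Theorem}

Since $\mc J_L=\mc J_{e_B}=0$, the logarithm appears only in $A_{\bL}$. Theorem 1.1 of \cite{CKL} is the small data case, with $\Phi_0(q,\omega)=\Psi(-q,\omega)$. There $\delta$ is replaced by any smaller exponent, and the bound for $\phi$ has a further error term when $t>r$.

\subsubsection{Asymptotics at timelike infinity}
For $t\ge r$ let
\[
\vartheta(t,x)=\frac1{4\pi}\int_{\Sp}\mc M(\omega)\ln(t-x\cdot\omega)\,d\omega,\qquad \mc M(\omega)=\int_{\mathbb R}j(u,\omega)\,du .
\]
Then $t\,\p_\mu\vartheta$ is the profile $\mc K_\mu(x/t)$ of \cite[Theorem 1.2]{CKL}.

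\begin{Theorem}\label{thm:int}
Assume \eqref{data}. Then $\int\mc M\,d\omega=\mathbf q$, and for $u\ge1$
\[
|A-d\vartheta|\les v^{-1}\big(u^{-\delta}+u^{-2\delta}\ell\big).
\]
\end{Theorem}

The next result describes the scalar field in the interior. It asks for no further decay of the potential.

\begin{Theorem}\label{thm:tail}
Assume \eqref{data}, and suppose that $\jb r^{1+\mu}(|\phi|+\jb r|D\phi|)$ is bounded at $t=0$ for some $\mu>1$. Then $\ju\jv|\phi|$ is bounded. Moreover, as $t\to\infty$ with $x/t$ in a compact subset of the open unit ball,
\begin{equation}\label{tail}
(t^2-r^2)\,e^{i\vartheta}\phi\longrightarrow c=-\frac1{2\pi}\int_{\mathbb R}\int_{\Sp}\mc W\,e^{i\vartheta(1,\omega)}\,\Psi\,d\omega\,du,
\end{equation}
where
\[
\mc W(u,\omega)=\sum_B\Big|\int_u^\infty\p_u\mc A_{e_B}\,du'\Big|^2-i\int_u^\infty j\,du' .
\]
\end{Theorem}

The upper bound was proved in \cite{YY} for rapidly decaying data. For related work on tails, see the formal computation for Yang-Mills fields in \cite{BCR}, the general theory in \cite{LO}, and \cite{G} for charged waves on a fixed background. To our knowledge \eqref{tail} is new even for small data.

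\subsubsection{Sharp decay of the fields}
The three theorems above rest on the following gauge invariant estimate.

\begin{Theorem}\label{thm:peel}
Assume \eqref{data}. If $g=\phi_I$ or $g=\tF_I$ with $|I|\le N-2$, then
\[
|g|_+\les M\jv^{-2-\delta},\qquad |g|_0\les M\jv^{-2}\ju^{-\delta},\qquad |g|_-\les M\jv^{-1}\ju^{-1-\delta}.
\]
\end{Theorem}

\subsubsection{Optimality}
\begin{Proposition}\label{prop:sharp}
\begin{enumerate}
\item There are data with arbitrarily small norm \eqref{sob} at $s_0=\frac12$ for which $|r\phi|\to\infty$ along every outgoing ray.
\item The rate in \eqref{nullphi} is attained for each $0<\delta<1$.
\item There are arbitrarily small data, with compactly supported scalar field, for which $c\ne0$. For these solutions the term $u_+\ell/\jv$ in \eqref{nullA} is attained.
\end{enumerate}
\end{Proposition}

Thus the range $s_0>\frac12$ cannot be enlarged. For $s_0\ge\frac32$ our theorems apply with every $\delta<1$, and by (3) Theorem \ref{thm:peel} is false for $\delta>1$. We do not determine the logarithmic corrections at $\delta=1$.

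\subsection{Outline of the paper}
In Section \ref{sec:null} we reduce the decay estimates to bounds for scalar wave equations. As in \cite{YY} we commute with a special conformal field. For $F$ we use Penrose's spin lowering \cite{PR}. Section \ref{sec:K} gives a form of the radial gauge representation formula of Eardley-Moncrief \cite{EM}; compare \cite{KR}. It loses no derivatives, and its error term is cubic. In Section \ref{sec:sharp} we use it to show that a weak decay estimate implies the sharp one. A bounded time function in the weights takes the place of smallness.

Section \ref{sec:weak} proves the weak estimate. It starts from the rough bounds of \cite[Theorem 1.1]{WYY}, the only decay result that we quote. To improve them we use the fractional Morawetz multiplier of \cite{LS} on backward light cones. Weighted fluxes through such cones were introduced in \cite{WYY}. Sections \ref{sec:asy} and \ref{sec:int} contain the asymptotics, where the treatment of $A$ follows the scheme of \cite{CKL,L}. Section \ref{sec:ex} treats the Sobolev data and the examples. The appendix contains the radial estimates and the definition of the weights $w_a$. We mostly need
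\[
w_\delta=\jv^{-1}\ju^{-\delta},\qquad w_{\delta-1}=\jv^{-\delta}.
\]

\section{The null structure of the commuted equations}\label{sec:null}

For a scalar, one-form or two-form $g$ define the functions
\[
|g|_*=\jv(|g|_++|g|_0)+\ju|g|_-,\qquad [g]=\frac{\jv}{\ju}|g|_++|g|_0,\qquad \|g\|=\frac{|g|_*}{w_\delta}+\jv^{2+\delta}|g|_+ .
\]
Theorem \ref{thm:peel} says that $Y_{N-2}\les M$, where $Y_n=\sum_{|I|\le n}(\|\phi_I\|+\|\tF_I\|)$. Note that $[g]\les\jv^{-1-\delta}\ju^{-1}\|g\|$.

\subsection{Reduction to scalars}
Let $K=\frac12(v^2L+u^2\bL)=tS+x^i(t\p_i+x_i\p_t)$ and $x^\flat=x_\mu dx^\mu$. Put
\[
f^\sharp=(D_K+2t)f,\qquad G^\sharp=(r^2-t^2)G-2x^\flat\wedge\iota_SG .
\]
Plain absolute values refer to Cartesian components. Expanding in the null frame, with $S=\frac12(vL+u\bL)$, gives
\begin{equation}\label{scal1}
|f|_*\approx|f|+\sum_Z|D_Zf|,\qquad |G|_*\approx|G|+|\iota_SG|+|\iota_S{}^\star G| .
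\end{equation}
Also $f^\sharp=\frac12v^2\hD_Lf+\frac12u^2D_{\bL}f+(u+v/\jv)f$ and $G^\sharp(\bL,e_B)=v^2G(L,e_B)$. Since $\ju w_\delta\le w_{\delta-1}$, it follows that
\begin{equation}\label{scal2}
\|f\|\approx w_\delta^{-1}|f|_*+w_{\delta-1}^{-1}|f^\sharp|,\qquad \|G\|\les w_\delta^{-1}|G|_*+w_{\delta-1}^{-1}|G^\sharp| .
\end{equation}

Suppose that $dG=0$ and $H_\alpha=\p^\beta G_{\alpha\beta}$. Then, componentwise,
\[
\Box G=-dH,\quad \Box\iota_SG=-\iota_SdH-2H,\quad \Box\iota_S{}^\star G=-\iota_S{}^\star dH,\quad
\Box G^\sharp=(r^2-t^2)\Box G-2x^\flat\wedge\Box\iota_SG .
\]
The first three right sides, and $\jv^{-1}$ times the last, are therefore bounded by a multiple of
\[
\Sigma(H)=\ju|dH|+|\iota_SdH+2H|+|\iota_S{}^\star dH| .
\]
Let $P_H=\jv^{-2}d(\jv^2H)$, so that $dH=P_H-2\jv^{-1}dv\wedge H$. We have
\[
\iota_SdH+2H=\iota_SP_H+2\jv^{-1}\big(H+H(S)\,dv\big),\qquad |\iota_S{}^\star(dv\wedge H)|=|x^\flat\wedge dv\wedge H|\les v|H|_0 .
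\]
Hence
\begin{equation}\label{Sigma}
\Sigma(H)\les|P_H|_*+\jv^{-1}|H|_* .
\end{equation}

Let $H_I$ and $H^c_I$ be the divergences, in this sense, of $F_I$ and $F^c_I$. They are linear combinations of Lie derivatives of order at most $|I|$ of $J$ and of $H^c=\kappa\chi'(-u)r^{-2}du$, respectively.

\begin{Lemma}\label{lem:coul}
We have $|F^c_I|\les|\kappa|\jv^{-2}\ind_{u<0}$ and $|F^c_I|_+\les|\kappa|\ju\jv^{-3}$. Moreover $\Sigma(H^c_I)\les\mc F^c:=|\kappa|\jv^{-3}\ind_{|u|\le1}$.
\end{Lemma}
\begin{proof}
The first bound holds because $|Z^I\chi(r-t)|\les1$. In the coordinates $(u,\omega,1/r)$ the fields $Z$ are smooth up to $1/r=0$ and tangent to this boundary. The forms $F^c=-\kappa\chi(-u)\,du\wedge d(1/r)$ and $r^2H^c$ are smooth there too. For bounded $u$, the $+,0,-$ components of a smooth two-form are $O(r^{-3})$, $O(r^{-2})$, $O(r^{-1})$. Those of a smooth one-form are $r$ times as large. With \eqref{Sigma} this gives the third bound, and it gives the second for $u\ge-2$. For $u\le-1$, $F^c_I$ is a sum of forms that are homogeneous of nonpositive degree, and we rescale to $u=-1$.
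\end{proof}

\subsection{Bilinear estimates}
Define
\[
\mc N(g,h)=\jv\big(|g|_+|h|_-+|g|_-|h|_++(|g|_++|g|_0)(|h|_++|h|_0)\big)+\ju\big(|g|_0|h|_-+|g|_-|h|_0\big).
\]
From the definitions and Lemma \ref{lem:coul},
\begin{equation}\label{N}
\mc N(g,h)\les[g]\,|h|_*+|g|_*[h],\qquad \mc N(F^c_I,h)\les\jv^{-2}\ind_{u<0}|h|_* .
\end{equation}
The $\bL$ coefficient of $Z$ is $O(\ju)$, and its other coefficients are $O(\jv)$. Therefore
\begin{equation}\label{iZ}
|\iota_ZG|_+\les\jv|G|_++\ju|G|_0,\qquad |\iota_ZG|_0\les|G|_*,\qquad |\iota_ZG|_-\les\jv(|G|_0+|G|_-).
\end{equation}
For one-forms $\xi,\zeta$ we obtain
\begin{equation}\label{bil}
|m(\iota_ZG,\xi)|\les\mc N(G,\xi),\qquad |\xi\wedge\zeta|_*\les\mc N(\xi,\zeta),\qquad \|f\,\iota_ZF_I\|\les\|f\|(1+\|\tF_I\|).
\end{equation}

For a one-form $b$ let $Q(b,f)=2ib^\mu D_\mu f+i(\p^\mu b_\mu)f$. If $X$ is conformal Killing, then
\begin{equation}\label{comm}
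\Box_A\big(D_X+\tfrac14\mathrm{div}X\big)f=\big(D_X+\tfrac34\mathrm{div}X\big)\Box_Af-Q(\iota_XF,f).
\end{equation}

\begin{Lemma}\label{lem:Q}
If $H$ is the divergence of $G$, then
\[
|Q(\iota_ZG,f)|+\jv^{-1}|Q(\iota_KG,f)|\les\mc N(G,f)+|H|_*|f| .
\]
\end{Lemma}
\begin{proof}
Since $\nabla v=-\bL$, for any vector field $X$ we have
\[
Q(\iota_XG,f)=2i\,m(\iota_XG,\hD f)+i(H(X)-c_X)f,\qquad c_X=G_{\mu\nu}\p^\mu X^\nu+2\jv^{-1}G(\bL,X).
\]
By \eqref{bil} and the expression for $K$ in terms of the fields $Z$, it suffices to show that $\jv|c_Z|+|c_K|\les|G|_*$. This is clear for $\p_\mu$, and for $S$ and $K$ only $G(\bL,L)$ occurs.

For $Z=\Omega_{ab}$ we have $c_Z=2G_{ab}+2\jv^{-1}G(\bL,Z)$. The components $|G|_+$ and $|G|_0$ contribute acceptable terms. What remains of $G$ is $-\frac12L^\flat\wedge\underline\alpha$, where $\underline\alpha$ is the angular part of $\iota_{\bL}G$. It contributes
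\[
(v/\jv-1)(L^\flat\wedge\underline\alpha)_{ab}+(u/\jv)(\bL^\flat\wedge\underline\alpha)_{ab}=O\big(\ju\jv^{-1}|G|_-\big).\qedhere
\]
\end{proof}

\subsection{The sources}
Let
\[
\mc F_n=\sum_{|I|\le n+1}|\Box_A\phi_I|+\sum_{|I|\le n}\big(\jv^{-1}|\Box_A\phi_I^\sharp|+\Sigma(H_I-H_I^c)\big),\qquad E=|\phi|_*+|\tF|_* .
\]
For $0<\epsilon\le\delta$ put
\[
\mc S_\epsilon=\jv^{-2-\delta}\ju^{-1-\epsilon}+\jv^{-3}\ju^{-\delta}\ind_{u<0}.
\]

\begin{Lemma}\label{lem:src}
At any point where $|\phi|\les\jv^{-1}$,
\begin{equation}\label{src0}
\mc F_0\les\big([\phi]+[\tF]+|\phi|^2+\jv^{-2}\ind_{u<0}\big)E+\mc F^c .
\end{equation}
If $n\ge1$, then $\mc F_n\les\mc S_\delta Y_n+\mc F^c$ at any point where $Y_{n-1}\les1$.
\end{Lemma}
\begin{proof}
Let $B(f,g)=\Im(f\overline{Dg}+g\overline{Df})$, so that $2J=B(\phi,\phi)$. Replacing $D$ by $\hD$ does not change $B$, and
\[
P_{B(f,g)}=2\Im(\hD f\wedge\overline{\hD g})-2\Re(f\bar g)F .
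\]
By \eqref{Sigma} and \eqref{bil},
\begin{equation}\label{B}
|B(f,g)|_*\les|f||g|_*+|g||f|_*,\qquad \Sigma(B(f,g))\les\mc N(f,g)+|F|_*|f||g| .
\end{equation}
Together with \eqref{N}, \eqref{comm} and Lemma \ref{lem:Q}, this proves \eqref{src0}.

For the higher orders we use $\mc L_Z\iota_{Z'}G=\iota_{Z'}\mc L_ZG+\iota_{[Z,Z']}G$ and
\begin{align*}
\mc L_ZB(f,g)&=B(D_Zf,g)+B(f,D_Zg)-2\Re(f\bar g)\,\iota_ZF,\\
(D_Z+\tfrac12\mathrm{div}Z)Q(b,f)&=Q(\mc L_Zb,f)+Q(b,D_Zf)-2m(\iota_ZF,b)f .
\end{align*}
By induction, $H_I$ with $|I|\le n$ and $\Box_A\phi_I$ with $|I|\le n+1$ are linear combinations of, respectively,
\[
B(\phi_{I_1},\phi_{I_2}),\quad \Re(\phi_{I_1}\overline{\phi_{I_2}})\iota_ZF_{I_3};\qquad\qquad
Q(\iota_ZF_{I_1},\phi_{I_2}),\quad m(\iota_ZF_{I_1},\iota_{Z'}F_{I_2})\phi_{I_3}.
\]
The total order is at most $n$ in the quadratic terms and at most $n-1$ in the cubic ones. By \eqref{comm}, for $|I|\le n$,
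\[
|\Box_A\phi_I^\sharp|\les\jv|\Box_A\phi_I|_*+|Q(\iota_KF,\phi_I)| ,
\]
and $D_Z\Box_A\phi_I$ consists of terms of the same kind. For the cubic current $H=\Re(f\bar g)\iota_ZG$, with $G$ closed, we have
\[
|H|_*\les\jv|f||g||G|_*,\qquad P_H=\Re(f\bar g)\mc L_ZG+\Re\big(\hD f\wedge\bar g\,\iota_ZG+\hD g\wedge\bar f\,\iota_ZG\big).
\]

Now \eqref{N} gives $\mc N(g,h)\les\mc S_\delta\|g\|\|h\|$ and $\mc N(F^c_I,h)\les\mc S_\delta\|h\|$. We also have $w_\delta^2(w_\delta+\jv^{-1}\ind_{u<0})\les\mc S_\delta$. So by \eqref{bil}, \eqref{B} and Lemma \ref{lem:Q}, each term is bounded by $\mc S_\delta$ times a product of factors $\|\phi_{I'}\|$ and $1+\|\tF_{I'}\|$. Each product has total order at most $n$ and contains a factor of the first kind. At most one factor has order $n$, so the product is $O(Y_n)$.
\end{proof}

\section{A gauge invariant Kirchhoff formula}\label{sec:K}

Fix $p=(t_0,x_0)$, with coordinates $r_0,u_0,v_0$. Its backward light cone consists of the points $y=p-sk$, where $k=(1,\nu)$, $\nu\in\Sp$ and $0\le s\le t_0$. The retarded solution of $-\Box w=g$ is
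\[
\mc Rg(p)=\frac1{4\pi}\int_{\Sp}\int_0^{t_0}g(p-sk)\,s\,ds\,d\nu .
\]
Let $\Lambda(y)=\int_p^yA$, taken along the straight segment. On the cone define
\begin{equation}\label{W}
a=\frac1s\int_0^ss'\,\iota_kF(p-s'k)\,ds',\qquad W_p=m(a,a)-\frac i{s^2}\int_0^s s'^2J(k)(p-s'k)\,ds' .
\end{equation}
On one-forms that annihilate $k$, such as $\iota_kF$ and $a$, the expression $|\xi|_m=m(\xi,\xi)^{1/2}$ is a seminorm.

\begin{Lemma}\label{lem:K}
For any smooth $f$,
\[
f(p)=\mc D_pf-\mc R\big(e^{i\Lambda}(\Box_Af+W_pf)\big)(p),\qquad
\mc D_pf=\frac1{4\pi t_0^2}\int_{t=0,\,|x-x_0|=t_0}e^{i\Lambda}(f+t_0D_{\mathbf n}f)\,dS,
\]
where $\mathbf n=\p_t+t_0^{-1}(x-x_0)\cdot\nabla$.
\end{Lemma}
\begin{proof}
Let $A'=A-d\Lambda$ and $f'=e^{i\Lambda}f$. Then $(y-p)^\mu A'_\mu=0$ and
\[
A'_\mu(y)=\int_0^1\lambda(y-p)^\nu F_{\nu\mu}(p+\lambda(y-p))\,d\lambda .
\]
Taking the divergence and using \eqref{MKG}, we find that $W_p=A'^\mu A'_\mu+i\p^\mu A'_\mu$ on the cone. Hence there
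\[
\Box f'=e^{i\Lambda}(\Box_Af+W_pf)-2i\,\p^\mu(A'_\mu f').
\]
The vector field $A'^\mu f'$ is tangent to the level sets of $m(y-p,y-p)$. So it annihilates the fundamental solution, and
\[
\mc R\big(\p^\mu(A'_\mu f')\big)(p)=\frac1{4\pi t_0}\int_{t=0,\,|x-x_0|=t_0}A'_0f'\,dS .
\]
On this sphere $A'(\mathbf n)=2A_0'$, so $\mathbf n(f')=e^{i\Lambda}D_{\mathbf n}f-2iA_0'f'$. When we apply the classical Kirchhoff formula to $f'$, the two terms containing $A'_0$ cancel.
\end{proof}

Write $\dot u=k(u)\ge0$ and $\dot v=k(v)\ge0$. The equation of the cone gives
\begin{equation}\label{cone}
s\dot u=t_0-u-x_0\cdot\omega=\frac{(u_0-u)(v_0-u)}{2r}.
\end{equation}
For any two-form, $|\iota_kG|_m\les\dot v|G|_++\sqrt{\dot u\dot v}\,|G|_0+\dot u|G|_-$. Indeed, a boost of the frame reduces this to the obvious case $\dot u=\dot v$. The same bound holds for a one-form evaluated on $k$. Thus
\begin{equation}\label{gen}
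|\iota_kG|_m\les|G|_*\Big(\frac{\dot u}{\ju}+\frac{\dot v}{\jv}\Big),\qquad |J(k)|\les|\phi||\phi|_*\Big(\frac{\dot u}{\ju}+\frac{\dot v}{\jv}\Big).
\end{equation}
Both $u$ and $v$ increase along the segment from $y$ to $p$, and $|u|\le v$. Since $|\iota_kF^c|_m\les\jv^{-2}(\dot u+\dot v)\ind_{u<0}$, we get
\begin{equation}\label{genc}
\int_0^s|\iota_kF^c|_m\,ds'\les\jv^{-1}\ind_{u<0},
\end{equation}
where the right side is evaluated at $y$. If $E\les\jv^{-1}\ju^{-\epsilon}$ on the cone, then \eqref{gen} and \eqref{genc} give
\begin{equation}\label{Wbd}
\Big(\int_0^s|\iota_kF|_m\,ds'\Big)^2+\int_0^s|J(k)|\,ds'\les\jv^{-2}\jb{u_+}^{-2\epsilon},\qquad\text{and so}\qquad |W_p|\les\jv^{-2}\jb{u_+}^{-2\epsilon}.
\end{equation}

\section{Sharp decay from weak decay}\label{sec:sharp}

\begin{Proposition}\label{prop:cond}
Assume \eqref{data} and let $0<\epsilon\le\delta$. Suppose that
\begin{equation}\label{weak}
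E\le C_0\jv^{-1}\ju^{-\epsilon}
\end{equation}
on the compact set $\{t\ge0,\ u\le U,\ v\le V\}$. Then $Y_{N-2}\le CM$ on this set. The constant $C$ may depend on $C_0$ and $\epsilon$, but not on $U$ or $V$.
\end{Proposition}
\begin{proof}
We prove $Y_n\les M$ by induction on $n\le N-2$. Put $Y=Y_n+M$ and note that
\[
\jv^{-2}\jb{u_+}^{-2\epsilon}w_\delta\les\mc S_\epsilon,\qquad \mc F^c\les M\mc S_\epsilon .
\]
Lemma \ref{lem:src} gives $\mc F_n\les\mc S_\epsilon Y$. For $n=0$ this uses \eqref{weak} in the form $([\phi]+[\tF])E\les\jv^{-2-\delta}\ju^{-1-\epsilon}Y_0$.

Apply Lemma \ref{lem:K} to $\phi_I$ for $|I|\le n+1$ and to $\phi_I^\sharp$ for $|I|\le n$. Apply the classical Kirchhoff formula to the components of $G$, $\iota_SG$, $\iota_S{}^\star G$ and $G^\sharp$, where $G=\tF_I$ and $|I|\le n$. By \eqref{data} and Lemma \ref{lem:rad}, the data contribute $O(Mw_{\delta-1})$ to the quantities marked $\sharp$ and $O(Mw_\delta)$ to the others. By \eqref{scal1}, \eqref{scal2} and \eqref{Wbd}, the terms $W_pf$ obey the same bounds as the sources. Hence
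\[
Y\les M+w_\delta^{-1}\mc R(\mc S_\epsilon Y)+w_{\delta-1}^{-1}\mc R(\jv\mc S_\epsilon Y).
\]

The function
\[
\tau=\int_{-\infty}^u\jb s^{-1-\epsilon}ds-\big(u_-/\jv\big)^{1-\delta}
\]
is bounded and nondecreasing in $u$ and $v$. It satisfies $\mc S_\epsilon\les\jv^{-2-\delta}\p_u\tau$. Let $Y_*$ be the supremum of $Ye^{-\lambda\tau}$ over our compact set. Lemma \ref{lem:rad} with $\Theta=e^{\lambda\tau}/\lambda$ yields
\[
Y\le CM+C\lambda^{-1}Y_*e^{\lambda\tau},
\]
with $C$ independent of $\lambda$. Taking $\lambda=2C$ gives $Y_*\les M$.
\end{proof}

\section{Weak decay for large data}\label{sec:weak}

It remains to prove \eqref{weak} everywhere. We use the following case of \cite[Theorem 1.1]{WYY}, in which their parameter $\gamma$ equals $1-4\epsilon$.

\begin{Theorem}[Wei-Yang-Yu]\label{thm:WYY}
Let $0<\epsilon<\frac14$, and consider smooth data for \eqref{MKG} on the ball $r<\rho$. With $d=\rho-r$, suppose that the integrals over the ball of
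\[
|\phi|^2+|\phi|_0^2+|\phi|_-^2+|F|_0^2+|F|_-^2
\quad\text{and}\quad
d^{1-4\epsilon+2l}\big(|\p^l\Omega^{l'}F|^2+|D^{l+1}D_\Omega^{l'}\phi|^2\big),\quad l+l'\le2,
\]
are finite, where $\Omega$ ranges over the spatial rotations. Then for $t\ge0$ and $t+r<\rho$,
\[
|\phi|\le C(\rho-t)^{-1+2\epsilon},\qquad |D\phi|+|F|\le C(\rho-t-r)^{-1+\epsilon}(\rho-t)^{-1+\epsilon},
\]
where $C$ is controlled by $\rho$, $\epsilon$ and these integrals.
\end{Theorem}

Throughout this section $\epsilon=\delta/4$.

\subsection{Rough decay}
\begin{Lemma}\label{lem:rough}
For $g=\phi$ and $g=\tF$ we have
\begin{equation}\label{rough}
|\phi|\les\jv^{-1}\ju^{-\epsilon},\qquad \jv^2|g|_++\jv\ju|g|_0+\ju^2|g|_-\les\jv^{-\epsilon}.
\end{equation}
\end{Lemma}
\begin{proof}
Suppose that \eqref{weak} holds with $C_0=1$ on $\{u\le1-R,\ v\le V\}$. Proposition \ref{prop:cond} then improves $C_0$ to $CMR^{\epsilon-\delta}$, which is less than $\frac12$ for large $R$. Fix such an $R$. By continuity in $V$, \eqref{weak} holds for $u\le1-R$. It also holds for $v\le R^2$, with some constant, by Theorem \ref{thm:WYY} with $\rho=2R^2$. So $Y_2\les1$ on the union of these two regions. This union contains the hyperboloid $\mc H=\{(u+R)(v+R)=R^2,\ t\ge0\}$ and its past in $t\ge0$. In particular \eqref{rough} holds there.

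Let $u^*=u+2R$, $v^*=v+2R$ and $\rho=1/(2R)$. The conformal map given by
\[
\rho-t'+r'=1/u^*,\qquad \rho-t'-r'=1/v^*,\qquad \omega'=\omega
\]
takes $\mc H$ to the ball $\{t'=0,\ r'<\rho\}$. It takes the future of $\mc H$ to the future domain of dependence of this ball. The pair $(A,\phi')$, with $\phi'=u^*v^*\phi$, solves \eqref{MKG} in the new coordinates. The new frame is
\begin{equation}\label{frame}
L'=v^{*2}L,\qquad \bL'=u^{*2}\bL,\qquad e_B'=u^*v^*e_B .
\end{equation}

On $\mc H$ we have $u^*\approx1$ and $d=1/v^*$. So, in the new frame, the bound $Y_2\les1$ and Lemma \ref{lem:coul} say the following for $|I|\le2$. The $+$ components of $F_I$ and $u^*v^*\phi_I$ are $O(d^{\delta-1})$. Their other components, and the function $u^*v^*\phi_I$ itself, are bounded.

The fields $Z$ and the functions $Z\ln(u^*v^*)$ are smooth in the new coordinates. Commuting $D_Z$ with $D'$ produces only lower order terms and products of $\iota_ZF_I$ with bounded functions. Hence the new Cartesian components of $F$ and $D'\phi'$ are $O(d^{\delta-1})$, together with their derivatives $D_Z^I$ of order at most two. Moreover
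\[
\p_t=u^{*-2}\p_{u'}+v^{*-2}\p_{v'},\qquad S+2R\p_t=u^{*-1}\p_{u'}+v^{*-1}\p_{v'} .
\]
So near the boundary of the ball each $v^{*-1}\p'_\mu$ is a combination of the fields $Z$ with smooth coefficients. The second integrand in Theorem \ref{thm:WYY} is therefore $O(d^{1-4\epsilon+2\delta-2})=O(d^{\delta-1})$, and the first is bounded.

The theorem now gives $|\phi'|\les u^{*1-2\epsilon}$ and $|D'\phi'|+|F|'\les(u^*v^*)^{1-\epsilon}$, where $|F|'$ is the size in the new coordinates. By \eqref{frame} this implies \eqref{rough} in the future of $\mc H$. The field $F^c$ satisfies the same bound there.
\end{proof}

These bounds are too weak to estimate $m(a,a)$ in \eqref{W} pointwise. We control this term by the energy flux.

\subsection{The flux through backward cones}
Let $\varphi(s)=(1+s^2)^{(1+\epsilon)/2}$. On the backward cone of $p$ put
\[
h=\frac{\dot u}{\varphi(u)}+\frac{\dot v}{\varphi(v)},\qquad \Phi(\nu)=\int_0^{t_0}s^2\,|\iota_k\tF|_m^2\,h^{-1}ds .
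\]

\begin{Lemma}\label{lem:flux}
Uniformly in $p$, we have $\int_{\Sp}\Phi\,d\nu\les1$.
\end{Lemma}
\begin{proof}
Let $\psi=r\phi$, $X=\varphi(u)\p_u+\varphi(v)\p_v$ and
\[
T_{\mu\nu}=r^{-2}\big(\Re(D_\mu\psi\overline{D_\nu\psi})-\tfrac12m_{\mu\nu}D^\lambda\psi\overline{D_\lambda\psi}\big)
+\tF_{\mu\lambda}\tF_\nu{}^\lambda-\tfrac14m_{\mu\nu}\tF_{\lambda\sigma}\tF^{\lambda\sigma}.
\]
This tensor satisfies the dominant energy condition. Moreover $r^2T$ is the energy-momentum tensor of $(\psi,\tF)$ for the metric $r^{-2}m=-r^{-2}du\,dv+d\omega^2$, in which $\psi$ solves the covariant wave equation. Computing the deformation of this metric along $X$ gives
\[
\p^\mu(T_{\mu\nu}X^\nu)=\Big(\frac{\varphi(v)-\varphi(u)}{v-u}-\frac{\varphi'(u)+\varphi'(v)}2\Big)T(L,\bL)+X^\nu\big(F^c_{\nu\mu}J^\mu+\tF_{\nu\mu}H^{c\,\mu}\big).
\]

The bracket is nonnegative. For $u\ge0$ this follows from the concavity of $\varphi'$ on $[0,\infty)$. For $u<0$ apply concavity on $[|u|,v]$, and use that $\varphi'$ is odd and $v\varphi'(|u|)\ge|u|\varphi'(v)$. By \eqref{rough}, the last term is $O(\jv^{-4}\ju^{-\epsilon}+\jv^{-3-\epsilon}\ju^{-1})$, which is integrable over $t\ge0$.

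Integrate over the solid backward cone. The axis gives no boundary term, because $D_X\psi$ and $X(r)$ are $O(r)$. The initial energy is bounded, because $\epsilon<2\delta$. Hence $\iint T(X,k)s^2ds\,d\nu\les1$. Finally, $X-h^{-1}k$ is null and future directed, so
\[
T(X,k)\ge h^{-1}T(k,k)\ge h^{-1}|\iota_k\tF|_m^2 .\qedhere
\]
\end{proof}

\subsection{The weak decay estimate}
\begin{Proposition}\label{prop:weak}
With $\eta=\epsilon/4$ we have $E\les\jv^{-1}\ju^{-\eta}$.
\end{Proposition}
\begin{proof}
Let
\[
\gamma(u)=\jb{u_+}^{-\eta}\jb{u_-}^{-2\eta},\qquad Y=\jv E/\gamma(u),\qquad
\tau=\int_{-\infty}^u\jb s^{-1-\eta}ds+\int_0^v\jb s^{-1-\eta}ds .
\]
Let $Y_*$ be the supremum of $Ye^{-\lambda\tau}$ on $\{v\le V\}$. Fix $p$ in this set and put $\beta=\lambda^{-1}Y_*e^{\lambda\tau(p)}$. Then $\int Y\,d\tau\le\beta$ along each generator of the cone. We will show that $Y(p)\les1+\beta$, uniformly in $\lambda$ and $V$. Taking $\lambda$ large then completes the proof.

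By \eqref{scal1}, Lemma \ref{lem:K} and Lemma \ref{lem:rad},
\[
E(p)\les w_\delta(p)+\mc R\big(\mc F_0+|W_p|E\big)(p).
\]
Write $a=\tilde a+a^c$ in \eqref{W} according to $F=\tF+F^c$.

\emph{Step 1: the pointwise terms.} Let $\sigma=\jv^{-2-2\eta}\ju^{-1-\eta}$. From \eqref{rough},
\[
[\phi]+[\tF]+|\phi|^2\les\jv^{-1-\epsilon}\ju^{-1},\qquad E\les\jv^{-\epsilon}\ju^{-1}.
\]
Thus \eqref{src0} and \eqref{genc} give $\mc F_0+|a^c|_m^2E\les\sigma(1+Y)$. By \eqref{gen}, $|J(k)|\les\jv^{-2+\eta}Y\,k(\tau)$. Hence $|\Im W_p|\les\beta\jv^{-2+\eta}$, and $|\Im W_p|E\les\beta\sigma$. By Lemma \ref{lem:rad}, all these terms contribute $O((1+\beta)w_{2\eta}(p))$ to $E(p)$. This is acceptable, since $w_{2\eta}\le\gamma(u)/\jv$.

\emph{Step 2: the term $|\tilde a|_m^2E$.} By the Cauchy-Schwarz inequality,
\[
s^2|\tilde a|_m^2\le\Phi(\nu)(h_1+h_2),\qquad h_1=\int_u^{u_0}\frac{du'}{\varphi(u')},\qquad h_2=\int_v^{v_0}\frac{dv'}{\varphi(v')} .
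\]
By Lemma \ref{lem:flux}, it suffices to show that on almost every generator
\begin{equation}\label{ray}
\int_0^{t_0}(h_1+h_2)\frac{\gamma(u)Y}{\jv}\frac{ds}s\les\frac{\gamma(u_0)}{\jb{v_0}}\,\beta .
\end{equation}

Since $v_0-v\le2s$, we have $h_2\les s\jv^{-\epsilon}\jb{v_0}^{-1}$. On the cone $v\ge|u_0|$, so $\jv^{-2\eta}\le\gamma(u_0)$. Also $\jv^{-1-\eta}\les k(\tau)$, because $\dot u+\dot v=2$. This proves \eqref{ray} for $h_2$.

For $h_1$, we use \eqref{cone} to write
\[
\frac1{\jv}\frac{ds}s=\frac{v-u}{\jv(v_0-u)}\,\frac{|du|}{u_0-u}\le\frac2{\jb{v_0}}\,\frac{|du|}{u_0-u}.
\]
The mean value $h_1/(u_0-u)$ is $O(\max(\ju,\jb{u_0})^{-1})$. If $u$ and $u_0$ have the same sign, it gains a further factor $\min(\ju,\jb{u_0})^{-\epsilon}$. In each of the cases $0\le u\le u_0$, $u<0\le u_0$ and $u\le u_0<0$, it follows that
\[
\gamma(u)\frac{h_1}{u_0-u}\les\gamma(u_0)\ju^{-1-\eta}.
\]
This proves \eqref{ray} for $h_1$.
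\end{proof}

Theorem \ref{thm:peel} follows from Propositions \ref{prop:weak} and \ref{prop:cond}.

\section{The asymptotics at null infinity}\label{sec:asy}

\subsection{Decay of the potential}
Theorem \ref{thm:peel} and the description of $\mc L_Z^IJ$ in the proof of Lemma \ref{lem:src} give $|\mc L_Z^IJ|_*\les w_\delta^2$ for $|I|\le2$. Hence $|Z^IJ_\mu|\les\jv^{-2}\ju^{-1-2\delta}$. Since $\Box A^1=-J$, Lemma \ref{lem:rad} yields
\begin{equation}\label{Abd}
|Z^IA^1_\mu|\les\jv^{-1}\ell\,\jb{u_-}^{-\delta},\qquad |I|\le2 .
\end{equation}
In the rest of this section $r\ge(1+t)/8$, so that $r\approx\jv$. We will use the elementary bounds
\begin{equation}\label{elem}
\int_{-v}^u\ell\,\jb{u'_-}^{-\delta}du'\les\jv\mc E,\qquad \int_v^\infty\mc E\,\frac{dv'}{\jb{v'}}\les\mc E,\qquad \ju^{-\delta}\mc E\les\jv^{-\delta}.
\end{equation}

For any one-form, $\p^\mu\xi_\mu=-\frac12\bL(\xi_L)+O(\jv^{-1}\sum|Z\xi_\mu|)$. Apply this to $A^1$ for $u\le-1$ and to $A$ for $u\ge-1$. Both are divergence free there, so
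\[
|\bL(A_L-\kappa/r)|\les\jv^{-2}\ell\jb{u_-}^{-\delta}.
\]
Integrating along incoming rays from $t=0$ gives
\begin{equation}\label{AL}
|rA_L-\kappa|\les\mc E .
\end{equation}

\subsection{The field and the current}
Let $f=\phi$ or $f=D_Z\phi$. By Theorem \ref{thm:peel}, $|rf|\les M\ju^{-\delta}$ and $|D_L(rf)|\les M\jv^{-1-\delta}$. With \eqref{AL} and \eqref{elem} we obtain
\[
\big|L(e^{i\kappa\ln r}rf)\big|\le|D_L(rf)|+|A_L-\kappa/r|\,|rf|\les M\jv^{-1-\delta}.
\]
So $e^{i\kappa\ln r}rf$ converges along outgoing rays, with error $O(M\jv^{-\delta})$. For $f=\phi$ this proves \eqref{nullphi}. Since $A_0\to0$, the limit for $f=D_t\phi$ is $\p_u\Psi$. In particular
\[
|\Psi|\les M\ju^{-\delta},\qquad |j|\les M^2\ju^{-1-2\delta}.
\]

Next, $r^2J(Z)=\Im(r\phi\,\overline{rD_Z\phi})$ converges with error $O(M^2\jv^{-\delta}\ju^{-\delta})$, and the limit for $Z=\p_t$ is $j$. We also have $r^2|J_L|\les\jv^{-1-\delta}\ju^{-\delta}$ and $r^2|J_{e_B}|\les\jv^{-1}\ju^{-2\delta}$. Using both $Z=\p_t$ and $Z=S$, we conclude that
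\begin{equation}\label{Jas}
|r^2J_\mu-\mc J_\mu|\les M^2\jv^{-\delta}\ju^{-1-\delta}.
\end{equation}

\subsection{The potential}
The equation for $A^1$ reads
\begin{equation}\label{uv}
4\p_u\p_v(rA^1_\mu)=rJ_\mu+r^{-1}\Delta_{\Sp}A^1_\mu .
\end{equation}
Integrate in $u$ from $t=0$, and use \eqref{Abd}, \eqref{elem} and \eqref{Jas}. This gives
\[
\p_v(rA^1_\mu)=\frac12\int_{-\infty}^u\frac{\mc J_\mu(u',\omega)}{v-u'}\,du'+O(\jv^{-1}\mc E).
\]
The first term on the right is the $v$ derivative of the integral term in \eqref{nullA}. Moreover $r(A-A^1)$ depends only on $u$. Integration in $v$ therefore proves \eqref{nullA}, and \eqref{AL} shows that $\mc A_L=\kappa$. This completes the proof of Theorem \ref{thm:null}.

We record one more limit. Contracting \eqref{uv} with $e_B$ gives $|\p_v\p_u(rA_{e_B})|\les\jv^{-2}\ell$. So $\p_u(rA_{e_B})\to\p_u\mc A_{e_B}$ locally uniformly. Now $F(\bL,e_B)=r^{-1}\bL(rA_{e_B})-e_B(A_{\bL})$, and the other components of $F$ are $O(r^{-2})$. Let $\mathfrak a=\sum_B\mc A_{e_B}e_B^\flat$. Then, locally uniformly in $u$,
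\begin{equation}\label{Fas}
rF\to du\wedge\p_u\mathfrak a,\qquad\text{and}\qquad |\p_u\mathfrak a|\les\ju^{-1-\delta}.
\end{equation}

\section{The asymptotics in the interior}\label{sec:int}

We parametrize the backward cone of $p$ by $(u,\omega)$, with $r$ determined by \eqref{cone}. Then $u_0-u\le2r\le v_0-u$, and
\begin{equation}\label{Ru}
\mc Rg(p)=\frac1{4\pi}\iint\frac{r^2g}{t_0-u-x_0\cdot\omega}\,d\omega\,du=\frac1{2\pi}\iint\frac{r^3g}{(u_0-u)(v_0-u)}\,d\omega\,du .
\end{equation}
The integrals are over $u<u_0$, $u+r\ge0$.

\subsection{The potential}
\begin{proof}[Proof of Theorem \ref{thm:int}]
Let $t\to\infty$ in $\mathbf q=\int J_0\,dx$. By \eqref{Jas} and dominated convergence, $\int\mc M\,d\omega=\mathbf q$.

Let $u_0\ge1$. By Lemma \ref{lem:rad}, $A(p)=\mc RJ(p)+O(w_\delta)$, and the region $|u|>u_0/2$ contributes $O(v_0^{-1}u_0^{-2\delta}\ell)$ to $\mc RJ(p)$. The points of the cone with $|u|\le u_0/2$ satisfy $t\ge0$ and $r\ge(1+t)/8$. So by \eqref{Jas} and Lemma \ref{lem:rad} we may replace $r^2J$ by $\mc J$ there, with error $O(w_\delta)$.

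Next we drop $u$ from the first denominator in \eqref{Ru}. Since $\int(t_0-x_0\cdot\omega)^{-2}d\omega=4\pi/(u_0v_0)$, the error is at most
\[
\frac C{u_0v_0}\int_{|u|\le u_0}\ju^{-2\delta}du\les v_0^{-1}u_0^{-\delta}.
\]
Finally we extend the $u$ integral to $\mathbb R$. Since $\int(t_0-x_0\cdot\omega)^{-1}d\omega\les\ell/v_0$, this costs $O(v_0^{-1}u_0^{-2\delta}\ell)$. The resulting integral is $d\vartheta(p)$.
\end{proof}

\subsection{The field}
\begin{proof}[Proof of Theorem \ref{thm:tail}]
Constants may now also depend on $\mu$ and on the additional bound for the data. By Lemmas \ref{lem:K} and \ref{lem:rad}, and \eqref{Wbd} with $\epsilon=\delta$,
\begin{equation}\label{rep}
\phi(p)=O(w_\mu(p))-\mc R(e^{i\Lambda}W_p\phi)(p),\qquad |W_p|\les\jv^{-2}\jb{u_+}^{-2\delta}.
\end{equation}

\emph{Step 1: the upper bound.} For $u\le0$ let $\tau=-\ju/\jv$. This function increases in $u$ and $v$, and $\p_v\tau=\ju\jv^{-2}$. If $u_0\le0$, we integrate first in $v$ in \eqref{radial} and obtain
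\[
\mc R(\jv^{-2}w_\mu e^{\lambda\tau})(p)\le\frac{e^{\lambda\tau(p)}}{4\lambda r_0}\int_{|u_0|}^{v_0}\jb s^{-1-\mu}ds\les\lambda^{-1}e^{\lambda\tau(p)}w_\mu(p).
\]
Taking $\lambda$ large, as in Section \ref{sec:sharp}, gives $|\phi|\les w_\mu$ for $u\le0$.

Suppose now that $|\phi|\les w_b$ for $u\ge0$, which is true for $b=\delta$. Then $|W_p\phi|\les\jv^{-3}\varpi(u)$, where $\varpi=\ju^{-\mu}$ for $u<0$ and $\varpi=\ju^{-2\delta-b}$ for $u\ge0$. By Lemma \ref{lem:rad},
\[
|\phi(p)|\les w_1(p)\Big(1+\int_{-\infty}^{u_0}\varpi\,du\Big).
\]
So $b$ can be replaced by $\min(1,b+\delta)$. After finitely many steps $b=1$, and $\varpi$ is integrable.

\emph{Step 2: reduction to bounded $u$.} Let $t_0=T\to\infty$ with $x_0/T$ in a compact subset of the unit ball, so that $u_0\approx v_0\approx T$. The first term of \eqref{rep} is $o(T^{-2})$. The region $|u|>R$ contributes $O(T^{-2}\int_{|u|>R}\varpi)$ to the second. Let $y=p-sk$ be the point of the cone with coordinates $(u,\omega)$. By \eqref{Ru}, it suffices to prove that, uniformly for $|u|\le R$ and $\omega\in\Sp$,
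\begin{equation}\label{two}
r^2W_p(y)\to\mc W(u,\omega),\qquad e^{i\vartheta(p)+i\Lambda(y)}\,r\phi(y)\to e^{i\vartheta(1,\omega)}\Psi(u,\omega).
\end{equation}
By \eqref{cone}, we have $r\approx s\approx T$ and $\dot u\approx1$ at $y$.

\emph{Step 3: the limit of $W_p$.} Split the segment from $y$ to $p$ where $u=R'$, with $R'>R$. By \eqref{Wbd}, the second piece contributes $O(T^{-1}R'^{-\delta})$ to $a$ in the seminorm, and $O(T^{-2}R'^{-2\delta})$ to $\Im W_p$.

The first piece has bounded length. Along it the quantities $\omega$, $\dot u$, $s'/s$ and $r/r(y)$ change by $O(1/T)$. By \eqref{Fas}, its contribution to $ra$ is
\[
\xi-\dot u^{-1}\xi(k)\,du+o(1),\qquad \xi=\mathfrak a(R',\omega)-\mathfrak a(u,\omega).
\]
Since $du$ is null and orthogonal to $\xi$, the square of this in the metric $m$ is $|\xi|^2+o(1)$. By \eqref{Jas}, the first piece contributes $-\int_u^{R'}j\,du'+o(1)$ to $r^2\Im W_p$. Letting $T\to\infty$ and then $R'\to\infty$ proves the first limit in \eqref{two}.

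\emph{Step 4: the phase.} Let $y'$ be the first point of the segment with $u\ge1$. It lies at bounded distance from $y$, so $\int_y^{y'}A=o(1)$ by \eqref{Abd}. The function $u$ is concave along the segment, and $u_0\approx T$. So at distance $z$ beyond $y'$ we have $u\gtrsim1+z$. Theorem \ref{thm:int} then gives $\int_{y'}^p(A-d\vartheta)=O(T^{-\delta}\ln T)$. Hence
\[
\Lambda(y)=\vartheta(y')-\vartheta(p)+o(1).
\]
Since $\mc M$ is bounded and has integral $4\pi\kappa$, we have $\vartheta(y')=\kappa\ln r(y)+\vartheta(1,\omega)+o(1)$. The second limit in \eqref{two} now follows from \eqref{nullphi}.
\end{proof}

\section{Sobolev data and examples}\label{sec:ex}

As in \cite{CKL}, the data in \eqref{sob} are completed by $\p_tA_0=\p^jA_j$ and by the decaying solution of $\Delta A_0=\p^j\p_tA_j-J_0$.

\begin{Lemma}\label{lem:sob}
If \eqref{sob} is finite with $k\ge5$ and $\frac12<s_0<\frac32$, then \eqref{data} holds with $N=4$ and $\delta=s_0-\frac12$.
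\end{Lemma}
\begin{proof}
Sobolev embedding on dyadic annuli gives the bounds for $A_j$, $\p_tA_j$, $\p_tA_0$, $\phi$, $D_t\phi$ and their spatial derivatives. In particular $|\p_tA_j|\les\jb r^{-2-\delta}$ and $|J_0|\les\jb r^{-3-\delta}$. Since $0<\delta<1$, the Newtonian potential then gives $|A_0-\kappa\chi(r)/r|\les\jb r^{-1-\delta}$. Interior elliptic estimates in $H^{k+1}$ on the annuli bound the spatial derivatives of this difference. Higher time derivatives are read off from the equations.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
A real free wave with $A=0$ solves \eqref{MKG}. Take $\phi=(h(v)-h(u))/r$ with $h$ smooth and even. Its data are $(0,2h'(r)/r)$. For $h(s)=\varepsilon\ln\ln(e+s^2)$, the norm \eqref{sob} with $s_0=\frac12$ is $O(\varepsilon)$, while $r\phi\to\infty$ for each fixed $u$. This proves (1). For $h(s)=(1+s^2)^{-\delta/2}$, condition \eqref{data} holds and $r\phi-\Psi=h(v)$. This proves (2).

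For (3), let $g\in C_c^\infty(-2,-1)$ be nonnegative and not identically zero. Put $h(u)=g(u)e^{-iu}$, so that $\Im(h\overline{h'})=g^2$. Take $A_j=\p_tA_j=0$ at $t=0$, and let $(\phi,D_t\phi)$ be $\varepsilon$ times the data of the free wave $h(u)/r$. Then \eqref{data} holds with $\delta=\frac12$ and $M\les\varepsilon$. The solution is spherically symmetric, so $\mc A_{e_B}=0$. Also $\Psi=0$ for $u\le-2$.

On compact sets, $\varepsilon^{-1}\phi\to h(u)/r$ in $C^1$ as $\varepsilon\to0$. The errors in Section \ref{sec:asy} are $O(\varepsilon)$ for $\phi$ and $O(\varepsilon^2)$ for $J$, with uniform rates. So $\varepsilon^{-1}\Psi\to h$ and $\varepsilon^{-2}j\to g^2$ pointwise. Moreover $\vartheta(1,\omega)=O(\varepsilon^2)$, and $|\Psi|\int_u^\infty|j|\les\varepsilon^3\ju^{-3/2}$ for $u\ge-2$. Dominated convergence gives
\[
c=2i\varepsilon^3\int g(u)e^{-iu}\int_u^\infty g(u')^2\,du'\,du+o(\varepsilon^3).
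\]
The integral is nonzero, because the phases lie in an interval of length one.

For small $\varepsilon$ we also have $\mc M\equiv\kappa>0$. Then $r\,L\vartheta=\kappa-\frac{\kappa u}{2r}\ln\frac vu$. By Theorem \ref{thm:int}, $rA_L-r\,L\vartheta\to0$ when $x/t$ is fixed in the unit ball. This proves the last claim.
\end{proof}

\section{Appendix: radial estimates}

The following bounds are of the type used in \cite{L,CKL}. Let
\[
w_a=\jv^{-1}\ju^{-a}\quad(a>0),\qquad w_0=\jv^{-1}\ell,\qquad w_a=\jv^{-1-a}\quad(-1<a<0).
\]

\begin{Lemma}\label{lem:rad}
Let $a>-1$.
\begin{enumerate}
\item If $|f|+\jb r|Df|\le\jb r^{-1-a}$ at $t=0$, then $|\mc D_pf|\les w_a(p)$. The same holds for the free wave with these data when $A=0$.
\item Suppose that $|g|\le\jv^{-2-a}\p_u\Theta$, where $\Theta(u,v)\ge0$ is nondecreasing in both variables. Then $|\mc Rg(p)|\les\Theta(p)\,w_a(p)$.
\end{enumerate}
\end{Lemma}
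\begin{proof}
We have $v_0-|u_0|=2\min(t_0,r_0)$. If $\jb{u_0}\le\jb{v_0}/2$, then $r_0\gtrsim\jb{v_0}$. Otherwise $\jb s\approx\jb{v_0}$ on $[|u_0|,v_0]$. In both cases
\begin{equation}\label{avg}
\frac1{r_0}\int_{|u_0|}^{v_0}\jb s^{-1-a}ds\les w_a(p).
\end{equation}

The mean of a radial function $b$ over the sphere $|x-x_0|=t_0$ is $(2r_0t_0)^{-1}\int_{|u_0|}^{v_0}s\,b(s)\,ds$. So the term $t_0D_{\mathbf n}f$ in $\mc D_pf$ is controlled by \eqref{avg}. The term $f$ contributes at most a multiple of
\[
v_0^{-1}\sup_{|u_0|\le s\le v_0}s\jb s^{-1-a}\les w_a(p).
\]
This proves (1).

The operator $\mc R$ is positive, and for radial $g$
\begin{equation}\label{radial}
\mc Rg(p)=\frac1{4r_0}\int_{|u_0|}^{v_0}\int_{-v}^{u_0}rg\,du\,dv .
\end{equation}
Under the hypothesis of (2), the inner integral for the radial majorant is at most $\jv^{-1-a}\Theta(p)$. Now (2) follows from \eqref{avg}.
\end{proof}

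\end{document}
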